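\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\arabic*.}}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{classtheo}[prop]{Classification Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{question}{Questions}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zbar}{\overline z}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Classification of antiholomorphic parabolic germs]
{An elementary proof of the analytic classification of
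antiholomorphic parabolic germs of codimension $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Godin and
Rousseau which classifies antiholomorphic parabolic germs under
analytic conjugacy and describes their moduli space. We first obtain
the Fatou coordinates, already symmetric and normalized, from a single
limit. We then realize every modulus by a contraction on a ball of
bounded holomorphic functions. Neither quasiconformal maps nor the
\'Ecalle--Voronin theorem is used. As an application, we recover the
characterization of the germs that can be given real coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns germs of antiholomorphic diffeomorphisms of
$(\C,0)$ of the form
\[
  f(z)=\zbar+\tfrac12\zbar^{k+1}+O(z^{k+2}),\qquad k\geq1,
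\]
considered up to holomorphic changes of coordinate.

The second iterate $g=f\circ f$ is a holomorphic parabolic germ. By the
work of Birkhoff, \'Ecalle and Voronin \cite{Bi,Ec,Vo}, its conjugacy
class is described by the integer $k$, a number $b$, and $2k$
transition functions which compare Fatou coordinates on neighbouring
petals. Godin and Rousseau \cite{GR} proved the corresponding theorem
for $f$ itself. In that case $b$ is real, $k$ of the transition
functions determine the others, and there is no further constraint.
Their work answers, among others, the following questions.

\begin{question}\leavevmode
\begin{enumerate}
\item \textit{(Classification)} When are two such germs conjugate?
\item \textit{(Realization)} Which transition functions occur?
\item \textit{(Real coefficients)} When can all the coefficients of $f$
  be made real?
\end{enumerate}
\end{question}

Our aim is to reach the same answers, in every codimension, with
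elementary complex analysis. The proof in \cite{GR} starts from the
Fatou coordinates of $g$, adapts them to $f$ by a Fourier argument, and
then normalizes them one at a time. For the realization, it glues $2k$
charts into an abstract Riemann surface, constructs a quasiconformal
map of this surface into the plane, and applies the Ahlfors--Bers
theorem. It then appeals to the holomorphic theory to identify the
resulting germ.

We avoid these steps by means of three observations. First, if all the
attracting sectors are treated as one open set, and all the repelling
sectors as another, then the Fatou coordinates are two functions
$\Phi^+$ and $\Phi^-$. They are given by a limit which is automatically
symmetric and normalized. Second, prescribing the transition functions
amounts to one fixed point equation for one bounded holomorphic
function, and this equation is a contraction on a small disk. Third,
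two pairs $(\Phi^+,\Phi^-)$ with the same transition functions differ
by a change of coordinate. This last fact produces both the conjugacy
in Question~1 and the germ in Question~2, and the germ comes out
already in prenormal form.

Several of the ingredients have a history in the holomorphic setting.
The limit formula and the gluing of sectorial conjugacies are
classical; see \cite{IY,Mi}. Fatou coordinates for antiholomorphic maps
appear, in codimension one, in Hubbard and Schleicher \cite{HS}. The
idea of realizing a modulus by solving for the Fatou coordinates,
instead of uniformizing a surface, underlies the constructions by
Cauchy--Heine integrals of Loray \cite{Lo}, Marde\v si\'c and Resman
\cite{MR}, and Teyssier \cite{Te}. The closest to ours is \cite{Te},
which also uses two unions of sectors and a fixed point in a ball of
bounded holomorphic functions. That paper obtains global normal forms,
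at the price of a modified formal model and a series of estimates
uniform in a parameter. We replace the contour integrals by the
textbook solution of the Cousin problem with a cut-off function and an
area integral \cite[Chapter~I]{Ho}. There is then no contour to deform
and no endpoint to control, and the only bound required is the
integrability of $1/|z|$ in the plane.

No statement of \cite{GR} is used in the proofs. Besides a first course
in complex analysis and the contraction principle, we rely on two
textbook facts, stated where they are needed: the invariance of the
residue at a fixed point, and the Cauchy--Green formula.

The plan is the following. Section~\ref{sec:germs} introduces the formal
invariants and the prenormal form. Fatou coordinates are constructed in
Section~\ref{sec:fatou}, and the modulus is defined in
Section~\ref{sec:modulus}. Section~\ref{sec:class} contains the fixed
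point argument and the Classification Theorem~\ref{theo:class}, which
answers Questions~1 and~2. Question~3 is treated in
Section~\ref{sec:real}.

\section{Parabolic Germs and Their Prenormal Form}\label{sec:germs}

\noindent\textbf{Notation.} We write
\begin{itemize}
\item $\sigma(z)=\zbar$, and $T_C(W)=W+C$ for $C\in\C$;
\item $A(W)=\overline W+\frac12$, so that $A\circ A=T_1$ and $A$
  commutes with real translations;
\item $u\sim v$ when $u/v$ tends to $1$.
\end{itemize}
\medskip

Let $f$ be an antiholomorphic germ fixing $0$ with
$|\partial f/\partial\zbar(0)|=1$. Then $g=f\circ f$ is holomorphic and
tangent to the identity.

\begin{deff}
The germ $f$ is \emph{parabolic of codimension $k$} if $g(z)-z$ has a
zero of order $k+1$ at the origin. Its \emph{formal invariant} is
\[
  b=\frac{k+1}{2}+\Res_0\frac{dz}{g(z)-z}.
\]
\end{deff}

The order and the residue are unchanged by holomorphic changes of
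coordinate \cite[\S12]{Mi}.

After a rotation we have $f(z)=\zbar+O(z^2)$. Write
$g(z)=z+az^{k+1}+\cdots$. Comparing $f\circ g-f$ with $g\circ f-f$ shows
that $a$ is real. A change of coordinate which keeps the linear part
$\zbar$ has a real derivative $\lambda$ at $0$, and it multiplies $a$
by $\lambda^{-k}$. So for $k$ even the sign of $a$ is an invariant, and
$f$ is \emph{of positive type} if $a>0$. As in \cite{GR}, we assume
positive type whenever $k$ is even. The other case is reached by
passing to $f^{-1}$.

\begin{prop}\label{prop:prenormal}
The invariant $b$ is real, and $f$ is conjugate to a germ of the form
\begin{equation}\label{eq:prenormal}
  \zbar+\tfrac12\zbar^{k+1}+\beta\zbar^{2k+1}+O(z^{2k+2}),
  \qquad \beta=\frac{k+1}{8}-\frac b2 .
\end{equation}
Conversely, for $b\in\R$, a germ of this form has codimension $k$ and
formal invariant $b$, and it is of positive type if $k$ is even.
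\end{prop}

\begin{proof}
Conjugating by $z+cz^n$, with $n\geq2$, adds $c-\overline c$ to the
coefficient of $\zbar^n$ and leaves the lower ones unchanged. So we may
assume $f(z)=\varphi(\zbar)+O(z^{2k+2})$, where $\varphi$ is a real
polynomial tangent to the identity. As
$g=\varphi\circ\varphi+O(z^{2k+2})$, we have
$\varphi(z)=z+\frac a2z^{k+1}+\cdots$.

Changes of coordinate with real coefficients commute with $\sigma$, so
they act on $\varphi$ by ordinary conjugation, modulo $z^{2k+2}$. A real
scaling gives $a=1$. For $m=2,\dots,k$, conjugating by $z+cz^m$ with $c$
real adds $c(m-k-1)/2$ to the coefficient of $z^{k+m}$ and leaves the
lower ones unchanged. Removing these terms in turn, we arrive at
$\varphi(z)=z+\frac12z^{k+1}+\beta z^{2k+1}$ for some real $\beta$.

For such a germ,
$g(z)=z+z^{k+1}+\bigl(2\beta+\frac{k+1}4\bigr)z^{2k+1}+\cdots$. Hence
$b=\frac{k+1}4-2\beta$, and both assertions follow.
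\end{proof}

A germ of the form \eqref{eq:prenormal} is called \emph{prenormalized}.
In \cite{GR}, the codimension and the type are read from the first
nonlinear term of a real series conjugate to $f$. That term is
$\frac a2\zbar^{k+1}$, so the definitions agree.

\section{Atlases and Fatou Coordinates}\label{sec:fatou}

\subsection{Sectors and the Time Coordinate}
Fix $k\geq1$ and $b\in\R$, and set
\[
  w=-\frac1{kz^k},\qquad
  U^\pm=\Bigl\{z\neq0:\ |\arg(\pm w)|<\frac{3\pi}4\Bigr\},\qquad
  V=U^+\cap U^- .
\]
For $j\in\Z/2k\Z$, consider the sectors
\[
  S_j=\Bigl\{\Bigl|\arg z-\frac{j\pi}k\Bigr|<\frac{3\pi}{4k}\Bigr\},
  \qquad
  V_j=\Bigl\{\Bigl|\arg z-\frac{(2j-1)\pi}{2k}\Bigr|<\frac{\pi}{4k}\Bigr\}.
\]
The components of $U^+$ are the $S_j$ with $j$ odd, and those of $U^-$
are the $S_j$ with $j$ even. When we work on $S_j$, the sign $\pm$ is
that of the set $U^\pm$ containing it. The components of $V$ are the
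$V_j\subset S_{j-1}\cap S_j$. We have $\sigma(V_j)=V_{1-j}$, and $w$
maps $V_j$ onto the quadrant
\[
  Q_j=\{\eps_j\im w>|w|/\sqrt2\},\qquad \eps_j=(-1)^{j+1}.
\]

Except in Lemma~\ref{lem:cousin} and in the proof of
Proposition~\ref{prop:realization}, functions on these sets are germs at
the vertex. This means that they are defined, and identities between
them hold, near the vertex in each closed subsector. Limits and
$O$-estimates are uniform on closed subsectors. The same convention
applies to sectors at infinity.

The \emph{time coordinate} is the pair of functions
\[
  Z^\pm(z)=w+\frac bk\Log(\mp z^k),\qquad z\in U^\pm,
\]
where $\Log$ is the principal branch. Their restrictions to the $S_j$
are the charts $Z_j$ of \cite{GR}. They commute with $\sigma$, and
\begin{equation}\label{eq:cj}
  Z^+-Z^-=c_j:=(-1)^j\frac{i\pi b}k\qquad\text{on }V_j .
\end{equation}

\begin{lem}\label{lem:time}
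An antiholomorphic germ $f(z)\sim\zbar$ has the form
\eqref{eq:prenormal} if and only if
\begin{equation}\label{eq:time}
  Z^\pm\circ f=A\circ Z^\pm+O(z^{k+1}).
\end{equation}
\end{lem}

\begin{proof}
Put $\eta=\frac12z^k+\beta z^{2k}$ and $\varphi(z)=z(1+\eta)$. Then
\begin{align*}
  Z^\pm\circ\varphi-Z^\pm
  &=w\bigl((1+\eta)^{-k}-1\bigr)+b\Log(1+\eta)\\
  &=\frac12+\Bigl(\beta-\frac{k+1}8+\frac b2\Bigr)z^k+O(z^{2k})
   =\frac12+O(z^{2k}).
\end{align*}
Thus $f_0=\varphi\circ\sigma$ satisfies \eqref{eq:time}. Since
$(Z^\pm)'\sim z^{-k-1}$, integration along the segment from $f_0(z)$ to
$f(z)$ gives
\[
  Z^\pm\circ f-Z^\pm\circ f_0=(1+o(1))\,\zbar^{\,-k-1}(f-f_0).
\]
So $f$ satisfies \eqref{eq:time} exactly when $f-f_0=O(z^{2k+2})$.
\end{proof}

\subsection{Atlases}

\begin{deff}
An \emph{atlas} is a pair $\Phi=(\Phi^+,\Phi^-)$ of holomorphic
functions on $U^+$ and $U^-$ such that $\Phi^\pm\sim w$ as $z\to0$. We
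write $\Phi_j$ for the restriction of $\Phi^\pm$ to $S_j$. An equation
involving $\Phi$ is meant for both signs.
\end{deff}

\begin{lem}\label{lem:inverse}
Each $\Phi_j$ is univalent near $0$ on closed subsectors of $S_j$. It
has an inverse defined near infinity in the sector $w(S_j)$, and
$w(\Phi_j^{-1}(W))\sim W$.
\end{lem}

\begin{proof}
Use $w$ as the coordinate on $S_j$, and let $\Omega$ be a closed
subsector of $w(S_j)$. Choose $0<\delta<1$ and a larger closed
subsector $\Omega'$ which contains the disk
$\Delta_W=\{|w-W|\leq\delta|W|\}$ for every $W\in\Omega$. Choose $R$ so
that $|\Phi_j-w|<\delta|w|/2$ on $\Omega'_R=\Omega'\cap\{|w|\geq R\}$.

For large $W\in\Omega$, we have $\Delta_W\subset\Omega'_R$ and
$|\Phi_j-w|<\delta|W|$ on $\Delta_W$. By Rouch\'e's theorem, the
equation $\Phi_j=W$ has exactly one solution in $\Delta_W$, and it is
simple. Any solution in $\Omega'_R$ satisfies $|W-w|<\delta|w|/2$, hence
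$|w|<2|W|$, hence $w\in\Delta_W$. So the solution is unique in
$\Omega'_R$. It is holomorphic in $W$, and it is equivalent to $W$
because $\Phi_j\sim w$. Univalence follows, since $\Phi_j$ maps the far
part of any closed subsector into a sector such as $\Omega$.
\end{proof}

An atlas therefore has \emph{transition functions} $\Psi_j$,
holomorphic near infinity in $Q_j$, which are defined by
\begin{equation}\label{eq:transition}
  \Phi^+=\Psi_j\circ\Phi^-\qquad\text{on }V_j .
\end{equation}

\begin{lem}[Gluing]\label{lem:gluing}
If two atlases $\Phi$ and $\wt\Phi$ have the same transition functions,
then $\wt\Phi\circ h=\Phi$ for a holomorphic germ $h$ tangent to the
identity.
\end{lem}

\begin{proof}
Define $h^\pm$ on $U^\pm$ to be $\wt\Phi_j^{-1}\circ\Phi_j$ on each
component $S_j$. Then $h^\pm$ takes $S_j$ to itself and
$w\circ h^\pm\sim w$, so $h^\pm(z)\sim z$. On $V_j$ we have
\[
  \wt\Phi^+\circ h^-=\Psi_j\circ\wt\Phi^-\circ h^-
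  =\Psi_j\circ\Phi^-=\wt\Phi^+\circ h^+,
\]
and so $h^-=h^+$ by univalence. The two maps thus define a holomorphic
function $h(z)\sim z$ on a punctured disk, whose singularity is
removable.
\end{proof}

\subsection{Fatou Coordinates}

\begin{deff}
An atlas $\Phi$ is a \emph{Fatou atlas} of a germ $f(z)\sim\zbar$ if
\begin{equation}\label{eq:fatou}
  \Phi\circ f=A\circ\Phi .
\end{equation}
In particular, $\Phi\circ g=\Phi+1$.
\end{deff}

\begin{prop}\label{prop:fatou}
Let $f$ be prenormalized.
\begin{enumerate}
\item The limits
\begin{equation}\label{eq:limit}
  \Phi^\pm=\lim_{n\to\infty}\bigl(Z^\pm\circ g^{\pm n}\mp n\bigr)
\end{equation}
exist and form a Fatou atlas of $f$, with $\Phi^\pm=Z^\pm+O(z)$.
\item For $R$ large, any univalent solution $F$ of
$F\circ g^{\pm1}=F\pm1$ on the petal $\Phi_j^{-1}(\{\pm\re W>R\})$
differs from $\Phi_j$ by a constant.
\end{enumerate}
\end{prop}

\begin{proof}
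1. Since $g(z)=z+z^{k+1}+\cdots$, there is $\rho$ such that
$|w\circ g^{\pm1}-w\mp1|\leq\frac1{12}$ whenever $|w|\geq\rho$. Fix
$\theta\in[\frac\pi2,\frac{3\pi}4)$, and take $z$ with
$|\arg(\pm w)|\leq\theta$ and $|w|\geq4\rho$. Put $z_n=g^{\pm n}(z)$ and
$w_n=w(z_n)$. The sector $\{|\arg\zeta|\leq\theta\}$ is stable under
adding numbers within $\frac1{12}$ of $1$. Also
$|w\pm n|\geq(|w|+n)\cos\frac{3\pi}8\geq\frac13(|w|+n)$. By induction
on $n$,
\[
  |\arg(\pm w_n)|\leq\theta,\qquad
  |w_n-w\mp n|\leq\frac n{12},\qquad
  |w_n|\geq\frac{|w|+n}4 .
\]

Applying \eqref{eq:time} twice gives
$Z^\pm\circ g^{\pm1}=Z^\pm\pm1+O(z^{k+1})$. Consecutive terms in
\eqref{eq:limit} therefore differ by
$O(z_n^{k+1})=O\bigl((|w|+n)^{-1-1/k}\bigr)$. These differences are
uniformly summable, with sum $O(|w|^{-1/k})=O(z)$. Finally, $f$ commutes
with $g$, so \eqref{eq:time} gives
\[
  Z^\pm\bigl(g^{\pm n}(f(z))\bigr)\mp n
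  =Z^\pm(f(z_n))\mp n
  =A\bigl(Z^\pm(z_n)\mp n\bigr)+O(z_n^{k+1}).
\]
Letting $n\to\infty$ yields \eqref{eq:fatou}.

2. The map $F\circ\Phi_j^{-1}$ is univalent on the half-plane
$\{\pm\re W>R\}$ and commutes with $T_{\pm1}$. This relation extends it
to an injective entire function commuting with $T_1$. Such a function
is affine, and hence a translation.
\end{proof}

The Fatou coordinates of \cite{GR} are univalent on sets which contain
petals as in part~2. Up to additive constants, they are therefore the
$\Phi_j$.

\section{The Modulus of Classification}\label{sec:modulus}

\begin{deff}
A family $(\Psi_j)_{j\in\Z/2k\Z}$ is \emph{normalized} if
\begin{equation}\label{eq:normalized}
  \Psi_j(W)=W+c_j+p_j(W),\qquad
  p_j(W)=\sum_{n\geq1}c_{n,j}\,e^{2\pi i\eps_jnW},
\end{equation}
where $c_j$ is given by \eqref{eq:cj} and the series converges for
$\eps_j\im W$ large. It is \emph{symmetric} if
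\begin{equation}\label{eq:symmetric}
  A\circ\Psi_j=\Psi_{1-j}\circ A\qquad\text{for all }j .
\end{equation}
\end{deff}

Any $\Psi_1,\dots,\Psi_k$ of the form \eqref{eq:normalized} extend
uniquely to a normalized symmetric family, by
$\Psi_{1-j}=A\circ\Psi_j\circ A^{-1}$. Indeed,
$\overline{c_j}=c_{1-j}$ and $\eps_{1-j}=-\eps_j$, and the remaining
relations \eqref{eq:symmetric} hold because $A\circ A=T_1$ commutes
with $\Psi_j$. For $1\leq j\leq k$, our $\Psi_{1-j}$ is called
$\Psi_{-j}$ in \cite{GR}.

\begin{prop}\label{prop:modulus}
Let $f$ be prenormalized, and let $\Phi$ be the atlas \eqref{eq:limit}.
Its transition functions are normalized and symmetric. The Fatou atlases
of $f$ with normalized transition functions are exactly the atlases
$\Phi+C$ with $C\in\R$.
\end{prop}

\begin{proof}
The germ $f$ sends $V_j$ to $V_{1-j}$, so on $V_j$ we have
\[
  A\circ\Psi_j\circ\Phi^-=\Phi^+\circ f
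  =\Psi_{1-j}\circ\Phi^-\circ f=\Psi_{1-j}\circ A\circ\Phi^- .
\]
This is \eqref{eq:symmetric}. Using it twice shows that
$p_j(W):=\Psi_j(W)-W-c_j$ has period $1$. Moreover $p_j\to0$ at
infinity, by \eqref{eq:cj} and the estimate $\Phi^\pm=Z^\pm+O(z)$. As
$Q_j$ contains a vertical half-strip of width $2$, the function $p_j$
is holomorphic in $q=e^{2\pi i\eps_jW}$ near $q=0$ and vanishes at
$q=0$. This is \eqref{eq:normalized}.

By Lemma~\ref{lem:inverse} and Proposition~\ref{prop:fatou}, any other
Fatou atlas equals $\Phi_j+C_j$ on $S_j$, for some constants $C_j$. Its
transition functions have constant terms $c_j+\eps_j(C_j-C_{j-1})$. They
are normalized exactly when all the $C_j$ have a common value $C$. Then
\eqref{eq:fatou} holds exactly when $C$ is real.
\end{proof}

\begin{deff}\label{def:modulus}
Two normalized symmetric families are \emph{equivalent} if
\begin{equation}\label{eq:equivalent}
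  \Psi'_j=T_C\circ\Psi_{j+m}\circ T_{-C}\qquad\text{for all }j,
\end{equation}
where $C\in\R$, and $m=0$ for $k$ odd, $m\in\{0,k\}$ for $k$ even. The
\emph{modulus of classification} of $f$ is
$(k,b,[\Psi_1,\dots,\Psi_k])$. The last entry is the class of the
transition functions of the atlas \eqref{eq:limit}, computed in a
prenormalizing coordinate.
\end{deff}

Independence of the coordinate is part of Theorem~\ref{theo:class}. By
\eqref{eq:symmetric}, we have
$\Psi_{j+k}=A\circ\Psi_{k+1-j}\circ A^{-1}$. So the case $m=k$ is the
additional identification made in \cite{GR} for even $k$, and
Definition~\ref{def:modulus} gives the same modulus as that paper.

\section{Realization and Classification}\label{sec:class}

\subsection{A Linear Splitting}
Let $D=\{|z|<r\}$. The Cauchy--Green formula \cite[Theorem~1.2.2]{Ho}
says the following. If $\alpha$ is bounded and smooth on
$D\setminus\{0\}$, then the area integral
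\[
  G\alpha(z)=\frac1\pi\iint_D\frac{\alpha(\zeta)}{z-\zeta}\,dx\,dy,
  \qquad \zeta=x+iy,
\]
is smooth on $D\setminus\{0\}$ and satisfies
$\partial(G\alpha)/\partial\zbar=\alpha$ there. Polar coordinates
centred at $z$ give $|G\alpha|\leq4r\sup|\alpha|$ on $D$.

\begin{lem}\label{lem:cousin}
There is a constant $K$, independent of $r$, with the following
property. If $d$ is holomorphic on $V\cap D$ and $|d(z)|\leq M|z|$, then
there are holomorphic functions $L^\pm d$ on $U^\pm\cap D$, linear in
$d$, such that
\[
  L^+d-L^-d=d\quad\text{on }V\cap D,\qquad |L^\pm d|\leq KrM .
\]
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function of $\re w/|w|$ with values in $[0,1]$.
Take it equal to $1$ for $\re w\geq|w|/2$ and to $0$ for
$\re w\leq-|w|/2$. It depends only on $\arg z$, so
$|\partial\chi/\partial\zbar|\leq K_0/|z|$ for some constant $K_0$.

When extended by zero, $\chi d$ is smooth on $U^-\cap D$, and
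$(1-\chi)d$ is smooth on $U^+\cap D$. Likewise
$\alpha=d\,\partial\chi/\partial\zbar$ is smooth on $D\setminus\{0\}$,
with $|\alpha|\leq K_0M$. Put
\[
  L^-d=G\alpha-\chi d,\qquad L^+d=G\alpha+(1-\chi)d .
\]
Both functions are annihilated by $\partial/\partial\zbar$, and their
difference is $d$. The bound holds with $K=4K_0+1$.
\end{proof}

\subsection{Atlases with Prescribed Transition Functions}

\begin{prop}\label{prop:realization}
Every normalized family $(\Psi_j)$ is the family of transition functions
of an atlas with $\Phi^\pm=Z^\pm+O(z^{k+1})$.
\end{prop}

\begin{proof}
For small $z\in V_j$ and $|u|\leq1$, set
\[
  E(z,u)=z^{-k-1}\,p_j\bigl(Z^-(z)+z^{k+1}u\bigr).
\]
The argument $W$ of $p_j$ is $w+O(\log|w|)$, so
$\eps_j\im W\geq|w|/2$ for all small $z\in V_j$. By
\eqref{eq:normalized}, both $p_j(W)$ and $p_j'(W)$ are then
$O(e^{-\pi|w|})$, which is smaller than any power of $|z|$. We can
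therefore fix $r\leq1/(2K)$ such that
\[
  |E(z,u)|\leq|z|,\qquad
  \Bigl|\frac{\partial E}{\partial u}(z,u)\Bigr|\leq|z|
  \qquad\text{for }z\in V\cap D,\ |u|\leq1 .
\]

Let $B$ be the closed unit ball in the Banach space of bounded
holomorphic functions on $U^-\cap D$. For $u\in B$, put
$d_u(z)=E(z,u(z))$ on $V\cap D$. For $u,v\in B$ we have
\[
  |d_u(z)|\leq|z|,\qquad |d_u(z)-d_v(z)|\leq\|u-v\|\,|z| .
\]
By Lemma~\ref{lem:cousin}, the map $u\mapsto L^-d_u$ sends $B$ into
itself and has Lipschitz constant at most $Kr\leq\frac12$. Let $u$ be
its fixed point, and define
\[
  \Phi^\pm=Z^\pm+z^{k+1}L^\pm d_u .
\]
Then $\Phi^-=Z^-+z^{k+1}u$. On $V_j\cap D$ we obtain
\[
  \Phi^+-\Phi^-=c_j+z^{k+1}d_u=c_j+p_j\circ\Phi^-,
\]
which is \eqref{eq:transition}.
\end{proof}

\subsection{The Classification Theorem}

\begin{classtheo}[Godin--Rousseau]\label{theo:class}
Consider antiholomorphic parabolic germs of codimension $k$, of positive
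type if $k$ is even.
\begin{enumerate}
\item The modulus is well defined, and two germs are holomorphically
conjugate if and only if their moduli are equal.
\item The moduli that occur are exactly the triples
$(k,b,[\Psi_1,\dots,\Psi_k])$ in which $b$ is real and
$\Psi_1,\dots,\Psi_k$ are arbitrary functions of the form
\eqref{eq:normalized}.
\end{enumerate}
\end{classtheo}

\begin{proof}
1. Let $f$ and $\wt f$ be prenormalized. Let $\Phi$ and $\wt\Phi$ be
their atlases \eqref{eq:limit}, with transition functions $\Psi_j$ and
$\wt\Psi_j$.

Suppose that $h\circ f=\wt f\circ h$. Then the two germs have the same
$k$ and $b$. The number $\lambda=h'(0)$ is real, since both linear parts
are $\zbar$. Also $\lambda^k=1$, since both second iterates begin with
$z+z^{k+1}$. So either $\lambda=1$, or $k$ is even and $\lambda=-1$.
Accordingly, $h$ sends $V_j$ to $V_{j+m}$ with $m=0$ or $m=k$. Hence
$\wt\Phi\circ h$ is a Fatou atlas of $f$ with the normalized transition
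functions $\wt\Psi_{j+m}$. By Proposition~\ref{prop:modulus}, it equals
$\Phi+C$ with $C$ real. Thus
$\wt\Psi_{j+m}=T_C\circ\Psi_j\circ T_{-C}$, and the moduli are equal. In
particular, the modulus does not depend on the prenormalizing
coordinate.

Conversely, suppose the moduli are equal, so that
$\Psi_j=T_C\circ\wt\Psi_{j+m}\circ T_{-C}$. If $m=k$, replace $\wt f(z)$
by the conjugate germ $-\wt f(-z)$, and $\wt\Phi(z)$ by $\wt\Phi(-z)$.
In either case, add $C$ to $\wt\Phi$. Now $\wt\Phi$ is a Fatou atlas of
$\wt f$ with the same transition functions as $\Phi$.
Lemma~\ref{lem:gluing} gives $h$ with $\wt\Phi\circ h=\Phi$, and
\[
  \wt\Phi\circ h\circ f=A\circ\Phi=A\circ\wt\Phi\circ h
  =\wt\Phi\circ\wt f\circ h .
\]
By univalence, $h\circ f=\wt f\circ h$.

\smallskip
2. Every modulus has the stated form, by
Propositions~\ref{prop:prenormal} and~\ref{prop:modulus}. Conversely,
given such a triple, extend $\Psi_1,\dots,\Psi_k$ to a normalized
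symmetric family. Let $\Phi$ be the atlas provided by
Proposition~\ref{prop:realization}.

The pair $\Phi^*=A\circ\Phi\circ\sigma$ is again an atlas. Since
$\sigma(V_j)=V_{1-j}$, its transition functions are
$A\circ\Psi_{1-j}\circ A^{-1}$, which equal $\Psi_j$ by
\eqref{eq:symmetric}. Lemma~\ref{lem:gluing} gives a germ $h$, tangent
to the identity, with $\Phi\circ h=\Phi^*$. The antiholomorphic germ
\[
  f=h\circ\sigma
\]
then satisfies $\Phi\circ f=A\circ\Phi$. As
$\Phi^\pm=Z^\pm+O(z^{k+1})$, this equation implies \eqref{eq:time}. By
Lemma~\ref{lem:time}, $f$ is prenormalized. So it has codimension $k$
and formal invariant $b$, and it is of positive type if $k$ is even.
Finally, $\Phi$ is a Fatou atlas of $f$ with the normalized transition
functions $\Psi_j$. By Proposition~\ref{prop:modulus}, the modulus of
$f$ is the given one.
\end{proof}

\begin{rem}
Proposition~\ref{prop:realization} uses neither the symmetry nor the
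fact that $b$ is real. Applying Lemma~\ref{lem:gluing} to $\Phi$ and
$\Phi+1$ gives a holomorphic germ $g$ with $\Phi\circ g=\Phi+1$. The
same argument thus realizes every \'Ecalle--Voronin modulus.
\end{rem}

\section{An Application: Germs with Real Coefficients}\label{sec:real}

Because the fixed point in Proposition~\ref{prop:realization} is unique,
it inherits the symmetries of the data. This gives a short proof of the
following criterion from \cite{GR}. The holomorphic counterpart of this
realization statement is the Real Synthesis Corollary of \cite{Te}.

\begin{theo}
Let $f$ be as in Theorem~\ref{theo:class}. Then $f$ is conjugate to a
germ $\zbar+\sum_{n\geq2}a_n\zbar^n$ with all $a_n$ real if and only if
every $\Psi_j$ commutes with $T_{1/2}$.
\end{theo}

\begin{proof}
Write $u^\dagger=\sigma\circ u\circ\sigma$. The condition does not
depend on the representative of the modulus. By \eqref{eq:symmetric},
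it is equivalent to $\Psi_{1-j}=\Psi_j^\dagger$ for all $j$.

Suppose $f$ has linear part $\zbar$ and real coefficients. The proof of
Proposition~\ref{prop:prenormal} keeps the coefficients real. Then
\eqref{eq:limit} gives $\Phi^\dagger=\Phi$, so
$\Psi_{1-j}=\Psi_j^\dagger$.

Conversely, suppose $\Psi_{1-j}=\Psi_j^\dagger$. In the proof of
Proposition~\ref{prop:realization} we then have
$d_{u^\dagger}=(d_u)^\dagger$. The operators $L^\pm$ commute with
$\dagger$, because $\chi^\dagger=\chi$. Hence the fixed point satisfies
$u^\dagger=u$, and $\Phi^\dagger=\Phi$. Let $f_1$ be the germ built from
$\Phi$ in the proof of Theorem~\ref{theo:class}. Since $A^\dagger=A$,
both $f_1$ and $f_1^\dagger$ satisfy \eqref{eq:fatou}, so they are
equal by univalence. Thus $f_1$ has real coefficients. It is conjugate
to $f$, since the two germs have the same modulus.
\end{proof}

\begin{thebibliography}{99}

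\bibitem{Bi} G.~D. Birkhoff, \emph{D\'eformations analytiques et
fonctions auto-\'equivalentes}, Ann. Inst. H. Poincar\'e \textbf{9}
(1939), 51--122.

\bibitem{Ec} J.~\'Ecalle, \emph{Th\'eorie it\'erative: introduction \`a
la th\'eorie des invariants holomorphes}, J. Math. Pures Appl.
\textbf{54} (1975), 183--258.

\bibitem{GR} J.~Godin and C.~Rousseau, \emph{Analytic classification of
germs of parabolic antiholomorphic diffeomorphisms of codimension $k$},
arXiv:2001.06428.

\bibitem{Ho} L.~H\"ormander, \emph{An Introduction to Complex Analysis
in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{HS} J.~H. Hubbard and D.~Schleicher, \emph{Multicorns are not
path connected}, in Frontiers in Complex Dynamics, Princeton University
Press, 2014, 73--102.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on Analytic
Differential Equations}, Graduate Studies in Mathematics \textbf{86},
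American Mathematical Society, 2008.

\bibitem{Lo} F.~Loray, \emph{Pseudo-groupe d'une singularit\'e de
feuilletage holomorphe en dimension deux}, lecture notes, hal-00016434.

\bibitem{MR} P.~Marde\v si\'c and M.~Resman, \emph{Realization of
analytic moduli for parabolic Dulac germs}, arXiv:1910.06130.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd
ed., Annals of Mathematics Studies \textbf{160}, Princeton University
Press, 2006.

\bibitem{Te} L.~Teyssier, \emph{Spherical normal forms for germs of
parabolic line biholomorphisms}, arXiv:2009.13127.

\bibitem{Vo} S.~M. Voronin, \emph{Analytic classification of germs of
conformal mappings $(\C,0)\to(\C,0)$ with identity linear part}, Funct.
Anal. Appl. \textbf{15} (1981), 1--13.

\end{thebibliography}

\end{document}
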